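\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}

\title[Castelnuovo--Schottky without theta-generality]{The Castelnuovo--Schottky theorem for finite schemes without theta-generality}
\author{Claude}
\date{Autonomous unpublished manuscript}

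\begin{document}

\begin{abstract}
Pareschi--Popa and Gulbrandsen--Lahoz characterized Jacobians of dimension $g$ by theta-general finite subschemes imposing only $g+1$ conditions on general $2\Theta$-translates. We replace theta-generality by a condition which is empty on simple abelian varieties and holds for every finite subscheme of an Abel-Jacobi curve. The result is valid for nonreduced subschemes and in every characteristic. It extends to $m\Theta$ with up to $(m-1)(g+1)$ conditions, and for simple abelian varieties and large $m$ with up to $\frac32gm-g$ conditions. The last bound cannot be raised in general.
\end{abstract}

\maketitle

\section{Introduction}

Castelnuovo's lemma detects rational normal curves by counting quadrics: $2n+3$ or more linearly general points of $\PP^n$ imposing only $2n+1$ conditions on quadrics lie on such a curve. Eisenbud--Harris \cite{EH} extended this to finite schemes. Nothing is lost by the general position hypothesis, since every finite subscheme of a rational normal curve satisfies it.

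Let $(A,\Theta)$ be an indecomposable principally polarized abelian variety of dimension $g\ge2$. Pareschi--Popa \cite{PP} proved that if $g+2$ theta-general points impose dependent conditions on general $2\Theta$-translates, then $A$ is a Jacobian and the points lie on an Abel-Jacobi curve. Gulbrandsen--Lahoz \cite{GL} proved the same for finite schemes $\Gamma$, in characteristic different from $2$. Theta-generality asks that whenever $\Gamma''\subset\Gamma'\subseteq\Gamma$ have degrees $d\le g$ and $d+1$, some $\Theta$-translate contains $\Gamma''$ and not $\Gamma'$. This hypothesis does lose something: it fails for any subscheme of an Abel-Jacobi curve that properly contains a special divisor of degree $g$.

We use a different analogy. A finite subscheme of $\PP^n$ is linearly general when its intersection with each proper linear subspace imposes independent conditions on the linear forms of that subspace. Let abelian subvarieties take the place of linear subspaces.

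\begin{deff}
A finite subscheme $\Gamma\subset A$ is \emph{linearly general} if, for every translate $B$ of a proper abelian subvariety, $\Gamma\cap B$ imposes independent conditions on $H^0(B,\O_B(\Theta)\otimes P)$ for general $P\in\Pic^0(B)$.
\end{deff}

If $A$ is simple, then \emph{every} finite subscheme is linearly general. The following holds over any algebraically closed field.

\begin{thm}\label{thm}
Let $m\ge2$, and let $\Gamma\subset A$ be a linearly general finite subscheme imposing exactly $r$ conditions on general $m\Theta$-translates, where
\[
r<\deg\Gamma\qquad\text{and}\qquad r\le(m-1)(g+1).
\]
\begin{enumerate}
\item \textbf{Schottky:} $(A,\Theta)$ is the Jacobian of a smooth curve.
\item \textbf{Castelnuovo:} The integer $e=r-(m-1)g-1$ is nonnegative, and there is an Abel-Jacobi curve $C\subset A$ with $\deg(\Gamma\cap C)=\deg\Gamma-e$.
\end{enumerate}
\end{thm}

For $m=2$ we have $e=0$. Finite subschemes of Abel-Jacobi curves are linearly general (Proposition \ref{prop:converse}), so together with Riemann--Roch we obtain an exact characterization.

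\begin{cor}
A finite subscheme of $A$ of degree at least $g+2$ lies on an Abel-Jacobi curve if and only if it is linearly general and imposes at most $g+1$ conditions on general $2\Theta$-translates.
\end{cor}

In particular, every subscheme to which the theorem of \cite{GL} applies is, by the conclusion of that theorem, linearly general. When $A$ is not simple some hypothesis is needed: if $A$ contains an elliptic curve of degree $2$, any set of points on it imposes at most four conditions on $2\Theta$-translates, and $A$ need not be a Jacobian.

For large $m$ the numerical range can be extended.

\begin{thm}\label{thm:large}
If $A$ is simple and $m$ is sufficiently large, depending only on $(A,\Theta)$, then Theorem \ref{thm} holds with $(m-1)(g+1)$ replaced by $\frac32gm-g$.
\end{thm}

This bound cannot be raised by one for simple Jacobians with real multiplication by $\frac12(1+\sqrt5)$ (Example \ref{ex:golden}). We do not determine the optimal range for small $m$. In particular we do not prove the conjecture of Pareschi--Popa on Prym varieties \cite[\S2]{PP}.

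The characterization of Jacobians by $g+2$ points also arises from the addition theorems of Buchstaber--Krichever \cite{BK}. In that form Grushevsky \cite{Gr} proved it for distinct points over $\mathbb C$, under another general position hypothesis. For $m\ge3$, the case $e=0$ of Theorem \ref{thm} is in \cite{PP}, for reduced theta-general $\Gamma$.

The proofs in \cite{PP,GL} use $\Theta$-translates through $g$ points of $\Gamma$ to construct trisecants, and then apply the Gunning--Welters criterion \cite{We}. We keep their idea of finding the curve among the translates through $g-1$ points, but work with \emph{limits} of translates, on the blowup of the theta-dual of $\Gamma$. Our key lemma, in Section \ref{sec:key}, shows that enough limits exist. It rests on two intersection-theoretic lemmas from Section \ref{sec:prelim}. Section \ref{sec:schottky} proves the Schottky statement through the Matsusaka--Ran criterion, with no use of trisecants. Section \ref{sec:castelnuovo} proves the Castelnuovo statement and, by a separate argument, Theorem \ref{thm:large}.

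\section{Preliminaries}\label{sec:prelim}

The ground field $k$ is algebraically closed, and $\Theta$ is symmetric and irreducible. Varieties are irreducible. We write $\mu$ for the group law, $\Theta_v=\Theta-v$, $\equiv$ for numerical equivalence and $\ell(N)$ for the length of a module. An \emph{Abel-Jacobi curve} is a smooth curve $C\subset A$ inducing an isomorphism $J(C)\cong A$ of principally polarized abelian varieties. Translates of $\pm C$ are then also Abel-Jacobi curves.

\subsection{The Fourier-Mukai transform}\label{sec:FM}

Let $\P=\O(\mu^*\Theta-p_1^*\Theta-p_2^*\Theta)$, with restrictions $\P_u=\O(\Theta_u-\Theta)$, and let $\mathcal S(\F)=p_{2*}(p_1^*\F\otimes\P)$. By Mukai \cite{Mu}, $R\mathcal S$ is an equivalence. If $\F$ is an ample line bundle or has finite length, then $R\mathcal S(\F)$ is a vector bundle $\wh\F$ with fibres $\wh\F_u=H^0(\F\otimes\P_u)$. We have $\wh{\O(\Theta)}=\O(-\Theta)$ and $\wh{k(x)}=\P_x$.

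For $N$ of finite length, let $\PP(\wh N)\to A$ be the bundle of lines in $\wh N$, and let $h$ be the class of $\O(1)$. As $\wh N$ is a successive extension of bundles $\P_x$, the class $h$ is nef. For $N'\subset N$, the subbundle $\PP(\wh{N'})$ is cut out by a regular section of $\wh{N/N'}\otimes\O(1)$, so its numerical class is $h^{\ell(N/N')}$.

Let $I\subset A$ be a nonempty finite subscheme, $N$ a finite $\O_I$-module and $N^*=\Hom_k(N,k)$. The bilinearity of $\P$ gives products and perfect pairings
\[
(\wh{\O_I})_v\otimes\wh N_u\to\wh N_{u+v},\qquad
\langle\ ,\ \rangle\colon\wh N_u\otimes(\wh{N^*})_{-u}\to k .
\]
The lines spanned by $\O_I$-module generators form an open subset $G_I\subseteq\PP(\wh{\O_I})$. It is the commutative algebraic group of line bundles in $\Pic^0(A)$ trivialized along $I$. It acts on $\PP(\wh N)$, and $G_I\to A$ has affine kernel. Evaluation at a point $x\in I$ shows that
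\begin{equation}\label{eq:flat}
\O(-1)|_{G_I}\ \text{is the pullback of }\P_x .
\end{equation}

Fix a trivialization of $\O_I(\Theta)$, and use it also for subschemes of $I$. The transform of $\O(\Theta)\to\O_I$ is a map
\[
\theta\colon\O(-\Theta)\to\wh{\O_I},
\]
whose cokernel we denote by $\G_I$. Its value $\theta(v)\in(\wh{\O_I})_v$, defined up to a scalar, is the equation of $\Theta_v$ restricted to $I$. It is a generator for general $v$.

\subsection{Theta-duality}

The \emph{theta-dual} of a subscheme $Y$ is $T(Y)=\{v\mid Y\subseteq\Theta_v\}$. For finite $Y$ we give it the structure of the zero scheme of $\theta$. The facts in this subsection are standard (compare \cite[\S2]{GL}); we indicate proofs valid in all characteristics.

\begin{lem}\label{lem:two}
If $S$ has degree two, then $T(S)$ has pure codimension two and class $\Theta^2$. The annihilator of $\theta$ in the dual of $\wh{\O_S}$ is a line bundle $\equiv-\Theta$, and is a subbundle away from $T(S)$.
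\end{lem}

\begin{proof}
A divisor in $T(S)$ would be $\Theta_a$ with $a\in S$. The family of translates of $\Theta$ parametrized by $S$ would then be constant, which is impossible for a principal polarization. The rest follows because $\wh{\O_S}$ has rank two and numerically trivial Chern classes.
\end{proof}

\begin{lem}\label{lem:AJ}
Let $C$ be an Abel-Jacobi curve.
\begin{enumerate}
\item $T(C)$ is irreducible of codimension two, with class $\Theta^2/2$.
\item $C=\bigcap_{v\in T(C)}\Theta_v$ as schemes.
\item If $S\subset C$ has degree two, then $T(S)=T(C)\cup T(C')$ as sets, where $C'$ is a translate of $-C$.
\end{enumerate}
\end{lem}

\begin{proof}
By Riemann's theorem, $v\mapsto\O_C(\Theta_v)$ identifies $A$ with $\Pic^g(C)$, and $T(C)$ with the locus $K_C-W_{g-2}$ of special bundles. Hence $T(S)$ is the union of this locus and $S+W_{g-2}$. With Poincar\'e's formula, this gives (1) and (3).

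For (2), work in $\Pic^1(C)$, where the divisors in question are $W_{g-1}-D$ with $D$ effective of degree $g-2$. If $L$ lies on all of them, then $h^0(K_C-L)\ge g-1$, so $L$ is effective. Given $p\in C$, choose $p_1,\dots,p_{g-1}$ with $p+\sum p_i$ nonspecial, and let $D_j=\sum_{i\ne j}p_i$. Then $W_{g-1}-D_j$ is smooth at $p$, with conormal line $H^0(K_C-p-D_j)$. These $g-1$ lines are independent.
\end{proof}

\subsection{Linear generality}

Let $K\subseteq A$ be a nonzero abelian subvariety, and let $\pi\colon A\to\Pic^0(K)$ be given by $x\mapsto\P_x|_K$. The fibres $B_y=\pi^{-1}(y)$ are the translates of a proper abelian subvariety, and every proper abelian subvariety arises in this way. Write $P_y$ for the line bundle on $K$ corresponding to $y$, and identify $v+K$ with $K$.

\begin{lem}\label{lem:general}
The space $\Hom(\G_I|_{v+K},P_y)$ is dual to the cokernel of
\[
H^0(B_y,\O(\Theta_v))\to H^0(I\cap B_y,\O(\Theta_v)).
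\]
In particular, if $I$ is contained in a linearly general subscheme and $v$ is general, it vanishes for all $y$.
\end{lem}

\begin{proof}
By base change, $\theta|_{v+K}$ is the Fourier-Mukai transform, from $\Pic^0(K)$ to $K$, of $\pi_*\O(\Theta_v)\to\pi_*\O_I(\Theta_v)$. Also $P_y$ is the transform of $k(y)$. So applying $\Hom(-,P_y)$ to $\theta|_{v+K}$ gives the dual of the displayed map. For the last assertion, only the finitely many $y\in\pi(I)$ matter.
\end{proof}

\begin{prop}\label{prop:converse}
Every finite subscheme $I$ of an Abel-Jacobi curve $C$ is linearly general.
\end{prop}

\begin{proof}
Assume $I\ne\emptyset$ and put $\F=\O_C(\Theta)(-I)$. Away from $T(C)$, the map $R\mathcal S(\O(\Theta))\to R\mathcal S(\O_C(\Theta))$ is an isomorphism, so there $\G_I\cong R^1\mathcal S(\F)$. Fix $K$ and take $v$ general, so that $T(C)$ meets $v+K$ in codimension at least two. The map $\pi|_C$ is finite and $H^0(\F\otimes\P_v)=0$. Hence the transform of $\F'=\pi_*(\F\otimes\P_v)$ is the sheaf $R^1\mathcal S(\F)|_{v+K}$, placed in degree one. Homomorphisms to a line bundle are unaffected by removing a subset of codimension two, so
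\[
\Hom(\G_I|_{v+K},P_y)=\Hom(R^1\mathcal S(\F)|_{v+K},P_y)=\Ext^{-1}(\F',k(y))=0 .
\]
Now apply Lemma \ref{lem:general}.
\end{proof}

\subsection{Sums of subvarieties}

Both lemmas below come from the fact that pushforward under multiplication by an integer $t$ multiplies the class of a $d$-dimensional cycle by $t^{2d}$. The first is well known in characteristic zero (see \cite{DeFH}). For simple abelian varieties in any characteristic it is due to Debarre--Moonen \cite{DM}.

\begin{lem}\label{lem:sum}
Let $F$, $F'$ be closed subvarieties of an abelian variety $P$, and let $W=F+F'$. If $\dim W<\dim F+\dim F'$, then $W$ is invariant under a nonzero abelian subvariety.
\end{lem}

\begin{proof}
Let $s=\dim W$. As long as the fibres of $F\times F'\to W$ have positive dimension, we may replace $F$ by a suitable component of a hyperplane section without changing $W$. So assume that $Z=F\times F'$ has dimension $s+1$. Let $u,w\colon Z\to P$ be the first projection and the sum. In \'etale cohomology with $\mathbb Q_l$-coefficients we have, for all integers $t\ge0$,
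\[
(w+tu)_*[Z]=(1+t)^{2\dim F}w_*[Z]=0 .
\]
Let $\eta$ be an ample class, and write $\mu^*\eta^{s+1}=\sum\xi_j$ with $\xi_j\in H^{2s+2-j}(P)\otimes H^j(P)$. Then $\sum_jt^j\int_Z(w,u)^*\xi_j=0$, so $\int_Z(w,u)^*\xi_2=0$.

Let $D$ be the image under $u$ of the cycle of a general fibre of $Z\to W$. It is a nonzero effective $1$-cycle. Since $H^{2s}(W)$ is spanned by the class of a general point,
\[
0=\int_Z(w,u)^*\xi_2=\int_{W\times D}\xi_2=\int_{W\times D}\mu^*\eta^{s+1}.
\]
Thus $\dim(W+D_0)=s$ for a component $D_0$ of $D$, and $W$ is invariant under the abelian subvariety generated by $D_0-D_0$.
\end{proof}

The second lemma is a numerical relative of the trace computations of Ran \cite{Ran}, Welters \cite{We} and Schreieder \cite{Sch}.

\begin{lem}\label{lem:trace}
Let $u_i\colon F_i\to A$ be morphisms from projective varieties $F_1$, $F_2$ of dimensions $d\ge1$ and $g-d$. Put $z=u_1+u_2\colon F_1\times F_2\to A$ and $q=z^*\Theta$. Let $L_i$ be a line bundle on $F_i$, with class $h_i$ on the product. Suppose that $L_1\boxtimes L_2\cong z^*L$ away from $z^{-1}(T)$, where $L\equiv\Theta$ and $T\subset A$ is closed of codimension at least two. Then
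\[
g\,(h_1\cdot q^{g-1})=d\,(q^g).
\]
\end{lem}

\begin{proof}
With $p$ the class of $(u_1,z)^*\P$, we have
\[
q(t):=(tu_1+u_2)^*\Theta\equiv q+(t-1)p+(t-1)^2u_1^*\Theta .
\]
The numbers $q(t)^g$, $h_1q(t)^{g-1}$ and $h_2q(t)^{g-1}$ are homogeneous in $t$, of degrees $2d$, $2d-2$ and $2d$. Differentiating at $t=1$ gives
\begin{align*}
g\,q^{g-1}p&=2d\,q^g,\\
(g-1)(h_1+h_2)q^{g-2}p&=2d\,(h_1+h_2)q^{g-1}-2h_1q^{g-1}.
\end{align*}
The class $q-h_1-h_2$ is represented by a cycle supported over $T$. Hence a multiple of $(q-h_1-h_2)q^{g-2}$ is represented by curves in fibres of $z$. Both $q$ and $p$ have degree zero on such curves, so we may replace $h_1+h_2$ by $q$ in the second equation. Eliminating $q^{g-1}p$ gives the claim.
\end{proof}

\section{Superabundance and pairs of subsheaves}\label{sec:key}

From now on $\Gamma$ is linearly general, and all modules are finite $\O_\Gamma$-modules. For an ample divisor $L$, let $r_\Gamma(L)$ be the number of conditions that $\Gamma$ imposes on general $L$-translates. It is the rank of the saturation $\Q_L\subseteq\wh{\O_\Gamma}$ of the image of $\wh{\O(L)}$, where $\O_\Gamma(L)$ has been trivialized.

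\subsection{Pairs}

We compare $r_\Gamma(L)$ with $r_\Gamma(L+\Theta)$. The model is the Cauchy--Davenport inequality with its equality case, whose linear version is studied in \cite{MZ}.

\begin{deff}
A \emph{pair} on a module $N$ consists of saturated subsheaves $\A,\Q\subseteq\wh N$ such that $\theta(v)\A_u\subseteq\Q_{u+v}$ for general $(u,v)$. Its \emph{growth} is $\kappa=\rk\Q-\rk\A$. The pair is
\begin{itemize}
\item \emph{trivial} if $\A\subseteq\wh{N'}\subseteq\Q$ for some submodule $N'$;
\item \emph{primitive} if $N\neq0$, $\A$ lies in no $\wh{N'}$ with $N'\ne N$, and $\Q$ contains no $\wh{N'}$ with $N'\ne0$;
\item \emph{elementary} if it is primitive, $\rk\A=1$ and $\rk\Q=\ell(N)-1$.
\end{itemize}
\end{deff}

Primitive pairs are nontrivial. We always have $\kappa\ge0$, since a general $\theta(v)$ is a generator. A pair on $N$ induces pairs on a submodule $N'$ and on $N/N'$, by intersection and saturated image, and their growths add up to $\kappa$. The annihilators $(\Q^\perp,\A^\perp)$ form a \emph{dual pair} on $N^*$, which is elementary if $(\A,\Q)$ is.

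\begin{ex}\label{ex:pair}
With compatible trivializations, $(\Q_L,\Q_{L+\Theta})$ is a pair on $\O_\Gamma$. A general translate of an effective divisor misses $\Gamma$, so $\Q_L$ lies in no $\wh{N'}$ with $N'\neq\O_\Gamma$. Hence the pair is nontrivial if $r_\Gamma(L+\Theta)<\deg\Gamma$.
\end{ex}

\begin{lem}\label{lem:elementary}
A nontrivial pair of growth $\kappa$ induces an elementary pair on a subquotient of length at most $\kappa+2$.
\end{lem}

\begin{proof}
Growth does not increase on passing to a subquotient. So we may assume that the pairs induced on all proper submodules and proper quotients of $N$ are trivial. If $\A\subseteq\wh{N'}$ with $N'\ne N$, triviality on $N'$ would give triviality on $N$. If $\wh{N'}\subseteq\Q$ with $N'\ne0$, so would triviality on $N/N'$. Thus the pair is primitive. Triviality on a maximal submodule $N'$ now forces $\A\cap\wh{N'}=0$, so $\rk\A=1$. Triviality on the quotient by a simple submodule forces $\Q$ to map generically onto the transform of that quotient, so $\rk\Q=\ell(N)-1$. The growth is then $\ell(N)-2$.
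\end{proof}

\subsection{The key lemma}

Given an elementary pair, let $X\subseteq\PP(\wh N)$ be the closure of the rational section defined by $\A$. The projection $u\colon X\to A$ is birational. For a submodule $N'$, put $X(N')=X\cap\PP(\wh{N'})$.

\begin{lem}\label{lem:key}
Let $F\subseteq X(N')$ be a closed subvariety of dimension $d$.
\begin{enumerate}
\item We have $d\le\ell(N')-2$.
\item If equality holds, then $h^d\cdot F>0$.
\end{enumerate}
\end{lem}

Taking $F=X$ and using Lemma \ref{lem:elementary}, we get at once:

\begin{cor}\label{cor:growth}
A nontrivial pair has growth at least $g$. If its growth is $g$, it induces an elementary pair on a subquotient of length $g+2$.
\end{cor}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Induct on $n=\ell(N')$. Suppose first that $F$ meets $\PP(\wh{N''})$ for a maximal submodule $N''\subset N'$. This is a Cartier divisor of class $h$ in $\PP(\wh{N'})$, so (1) follows by induction. If $d=n-2$, then $F$ is not contained in the divisor, by (1) for $N''$. Then (2) follows from (2) for the components of the intersection.

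Otherwise every point of $F$ is a generator. So $N'\cong\O_I$ for some $I\subseteq\Gamma$ of degree $n$, and $F$ is a complete subvariety of $G_I$. It suffices to show that $d\le n-2$, and that equality forces $d=0$. For this we may enlarge $k$ and assume it uncountable; this creates no new abelian subvarieties.

For general $w$, let $\gamma(w)\in(\wh{\O_I^*})_w$ be the restriction to $N'$ of the equation of the hyperplane $\Q_{-w}$. Here $\O_I^*$ is the dual module. By primitivity $\gamma(w)\ne0$. Let $Y\subseteq\PP(\wh{\O_I^*})$ be the closure of this rational section, and let $H\subseteq\PP(\wh{\O_I^*})$ consist of the points $p$ with $\langle\theta(-z),p\rangle=0$, where $z\in A$ is the image of $p$. By the definition of a pair and by continuity,
\[
\langle\theta(-u(\alpha)-w)\,\alpha,\gamma(w)\rangle=0\qquad\text{for all }\alpha\in F.
\]
Hence the complete variety $W=F\cdot Y$ lies in $H$. It surjects onto $A$, and the general fibre of $H\to A$ is $\PP^{n-2}$. So $d\le n-2$ follows from the first of the next two steps.

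\emph{Step 1: $\dim W=d+g$.} Suppose not. Then no fibre of $F\times Y\to W$ has an isolated point. Fix $\alpha_0\in F$ and put $F_0=F\alpha_0^{-1}$, $Y_0=\alpha_0Y$. The subgroup $P\subseteq G_I$ generated by $F_0$ is an abelian variety, and it is finite over $A$.

Take $p\in W$ lying over a very general $z\in A$, and put $Y_p=\{a\in P\mid ap\in Y_0\}$. The fibre of the product map $F_0\times Y_p\to P$ over $b$ is the fibre of $F_0\times Y_0\to W$ over $bp$, so it has no isolated point. Since $p\in W$, some component $F'$ of $Y_p$ satisfies $1\in F_0F'$. Considering a point of $F_0\times F'$ on no other component, we find $\dim F_0F'<\dim F_0+\dim F'$. By Lemma \ref{lem:sum}, $F_0F'$ contains a nonzero abelian subvariety $K'$. Thus $K'p\subseteq W\subseteq H$.

Let $K\subseteq A$ be the image of $K'$. Define $\phi\colon K'\to-z+K$ by $a\mapsto-z-u(a)$, and put $\LL=\O(1)|_{K'}$. Pairing with $ap$ gives a surjection $\phi^*\wh{\O_I}\to\LL$, which kills $\theta$ because $K'p\subseteq H$. By adjunction we obtain a nonzero map
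\[
\G_I|_{-z+K}\to\phi_*\LL .
\]
By \eqref{eq:flat}, $\LL\in\Pic^0(K')$. Its pushforward under an isogeny is the transform of a sheaf of finite length, hence a successive extension of bundles in $\Pic^0(K)$. So $\G_I|_{-z+K}$ has a nonzero map to one of these. There are only countably many $K$ and $z$ is very general, so this contradicts Lemma \ref{lem:general}.

\emph{Step 2: the case $d=n-2>0$ does not occur.} In this case $W$ contains the general fibre of $H$, by Step 1. Choose $S\subset I$ of degree two. The subbundle $\PP(\wh{\O_S^*})$ is $G_I$-stable and meets every fibre of $H$. Hence there is a closed subvariety $F_2\subseteq Y\cap\PP(\wh{\O_S^*})$ such that the sum map $z\colon F\times F_2\to A$ is surjective. Take $F_2$ minimal. The fibres of $z$ are finite over $F_2$, because $F$ is finite over $A$. If they all had positive dimension, a component of a hyperplane section of $F_2$ would also do. So $z$ is generically finite.

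On $F\times F_2$, the product defines a line subbundle $\O(-1)\boxtimes\O(-1)$ of $z^*\wh{\O_S^*}$, annihilated by $\theta(-z)$. Away from $z^{-1}(-T(S))$ it is therefore the pullback of a line bundle $\equiv-\Theta$, by Lemma \ref{lem:two}. Lemma \ref{lem:trace} gives $g\,(h_1\cdot q^{g-1})=d\,(q^g)>0$. But $h_1\equiv0$ by \eqref{eq:flat}, a contradiction.
\end{proof}

\subsection{Elementary pairs of minimal length}

\begin{prop}\label{prop:cubic}
Suppose there is an elementary pair on a module $N$ of length $g+2$. Then there are a subscheme $\Gamma_0\subseteq\Gamma$ of degree $g+2$, a point $c\in A$, and a linear form $\lambda$ on $(\wh{\O_{\Gamma_0}})_c$ vanishing on no nonzero submodule, such that
\begin{equation}\label{eq:cubic}
\lambda\bigl(\theta(u)\,\theta(v)\,\theta(c-u-v)\bigr)=0\qquad\text{for all }u,v\in A.
\end{equation}
\end{prop}

\begin{proof}
Choose $N'\subset N$ of length two. By Lemma \ref{lem:key}(2) we have $h^g\cdot X>0$, so $X(N')$ contains a point $\alpha$. By Lemma \ref{lem:key}(1), $\alpha$ is a generator, so $N'\cong\O_S$ with $\deg S=2$.

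The sheaf $\Q^\perp$ is saturated of rank one, hence invertible. Its map to $\wh{N'^*}$ is nonzero, and takes values in the annihilator of $w\mapsto\theta(-u(\alpha)-w)\alpha$. This annihilator is a line bundle $\equiv-\Theta$, by Lemma \ref{lem:two}. If the map vanished on a divisor, the variety $X$ of the dual pair would meet $\PP(\wh{(N/N')^*})$ in dimension $g-1$. This contradicts Lemma \ref{lem:key}(1), since $\ell(N/N')=g$. So $\Q^\perp\equiv-\Theta$, and dually $\A\equiv-\Theta$.

By Mukai's equivalence, the inclusion $\A\subset\wh N$ is the transform of a map $\O(\Theta_a)\to N$ for some $a$. That is, $\A_u$ is spanned by $\theta(u+a)\nu$ for a fixed $\nu\in\wh N_{-a}$. Likewise $\Q^\perp_w$ is spanned by $\theta(w+b)\nu'$ with $\nu'\in(\wh{N^*})_{-b}$. By primitivity $\nu$ and $\nu'$ are generators. So $N\cong\O_{\Gamma_0}$ for some $\Gamma_0\subseteq\Gamma$, and we may take $c=a+b$ and $\lambda(f)=\langle f\nu,\nu'\rangle$.
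\end{proof}

\section{Schottky}\label{sec:schottky}

Let $\Gamma_0$, $c$, $\lambda$ be as in Proposition \ref{prop:cubic}, and put $R=\O_{\Gamma_0}$. The lines spanned by $\theta(u)$ and the kernels of the forms $f\mapsto\lambda(f\,\theta(c-z))$ on $\wh R_z$ define an elementary pair on $R$. Let $X\subset\PP(\wh R)$ be its variety, so that $u\colon X\to A$ is the blowup of $T(\Gamma_0)$. By \eqref{eq:cubic}, on $X\times X$ we have identically
\begin{equation}\label{eq:XX}
\lambda\bigl(\alpha\beta\,\theta(c-z)\bigr)=0,\qquad z=u(\alpha)+u(\beta).
\end{equation}

As in the last proof, $h^g\cdot X>0$, and each ideal $J\subset R$ of length two satisfies $X(J)\ne\emptyset$ and $J\cong\O_S$ for some $S$. The restriction of $\lambda$ generates $J^*$. So by Lemma \ref{lem:two}, the kernel of $f\mapsto\lambda(f\,\theta(c-z))$ on $\wh J$ is a line bundle $\LL_J\equiv-\Theta$, which is a subbundle outside a subset of codimension two.

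\begin{lem}\label{lem:strata}
We have $h^g\cdot X=1$. For each ideal $J$ of length $j\ge2$, the scheme $X(J)$ is irreducible of dimension $j-2$. Its underlying variety $X_J$ has multiplicity one in the intersection of $X$ with $\PP(\wh J)$, so its class on $X$ is $h^{g+2-j}$.
\end{lem}

\begin{proof}
First let $j=2$. Let $\alpha$ be a point of $X(J)$ with values in a finite local $k$-scheme $\Sigma$, lying over $u\colon\Sigma\to A$. By \eqref{eq:XX}, $z\mapsto\alpha\,\theta(z-u)$ defines a map on $\Sigma\times A$ from $\O(-\Theta_{-u})$ to the pullback of $\LL_J$. On the closed fibre it is a nonzero map between numerically equivalent line bundles. Hence it is an isomorphism. As $\Theta$ is principal, this determines $u$. The isomorphism is unique up to a unit of $\O_\Sigma$, and a general $\theta(v)$ is a generator, so $\alpha$ is determined too. Thus $X(J)$ is one reduced point, and $h^g\cdot X=1$.

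In general, every component of $X(J)$ has dimension at least $j-2$. By Lemma \ref{lem:key} it has exactly this dimension, and positive $h$-degree. These degrees, counted with intersection multiplicities, add up to $1$.
\end{proof}

In particular $h$ is nef and big on $X$, so $ah-u^*\Theta$ is effective for some $a>0$. Replacing one factor at a time, we get
\begin{equation}\label{eq:big}
a^i\,(h^i\cdot u^*D_1\cdots u^*D_{g-i})\ge\Theta^i\cdot D_1\cdots D_{g-i}
\end{equation}
for nef divisors $D_1,\dots,D_{g-i}$ on $A$.

We use the Matsusaka--Ran criterion, proved in all characteristics by Collino \cite{Co}, in this form: if an irreducible curve $C$ generates $A$ and $\Theta\cdot nC=g$ for some $n\geq1$, then $n=1$ and $C$ is an Abel-Jacobi curve.

\begin{prop}\label{prop:curve}
Let $J\subset R$ be an ideal of length three, and let $F=X_J$. Then $J\cong\O_I$ for some $I\subset\Gamma_0$, a general point of $F$ generates $J$, and $u(F)$ is an Abel-Jacobi curve.
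\end{prop}

\begin{proof}
By \eqref{eq:big} with $i=g-1$, the cycle $u_*F$ has positive degree on every nef divisor $D\not\equiv0$. So $u(F)$ is a curve generating $A$.

If $J$ were not cyclic, it would have a quotient $k(x)^2$. This would give two sections of $\O(1)\otimes u^*\P_x$ on $F$, independent by Lemma \ref{lem:key}(1). As $h\cdot F=1$, the curve $F$ would be rational, which is absurd. So $J\cong\O_I$, and $J$ has finitely many maximal submodules. By Lemma \ref{lem:key}(1), all but finitely many points of $F$ generate $J$, and the others generate ideals of length two.

Choose $x\in I$, with maximal ideal $\mathfrak m\subset R$. By Lemma \ref{lem:strata}, $X_{\mathfrak m}$ is the strict transform of $\Theta_x$. For $(\alpha,\beta)\in F\times X_{\mathfrak m}$, the product $\alpha\beta$ lies in $\wh{\mathfrak mJ}$, and $\mathfrak mJ$ has length two. The product vanishes only if $\beta\in X(\Ann\alpha)$. This scheme has dimension at most $g-3$ if $\alpha$ generates $J$, and $g-2$ for the finitely many other $\alpha$. So $\alpha\beta$ vanishes in codimension at least two.

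Over the locus where $\LL_{\mathfrak mJ}$ is a subbundle, \eqref{eq:XX} shows that $\alpha\beta$ is a map of line bundles $\O(-1)\boxtimes\O(-1)\to z^*\LL_{\mathfrak mJ}$. It vanishes on no divisor, so it is an isomorphism there. Apply Lemma \ref{lem:trace} with $d=1$. Here
\[
h_1\cdot q^{g-1}=(h\cdot F)(\Theta_x\cdot\Theta^{g-1})=g!,\qquad q^g=g!\,\deg z=g!\,(\Theta\cdot u_*F).
\]
Hence $\Theta\cdot u_*F=g$, and the Matsusaka--Ran criterion applies.
\end{proof}

\begin{cor}\label{cor:step}
For every ample $L$ and every linearly general $\Gamma$,
\[
r_\Gamma(L+\Theta)\ge\min\{\deg\Gamma,\ r_\Gamma(L)+g\}.
\]
If $(A,\Theta)$ is not a Jacobian, then $g$ may be replaced by $g+1$.
\end{cor}

\begin{proof}
Combine Example \ref{ex:pair}, Corollary \ref{cor:growth}, and Propositions \ref{prop:cubic} and \ref{prop:curve}.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{thm}]
We have $r_\Gamma(\Theta)=1$. If $(A,\Theta)$ were not a Jacobian, Corollary \ref{cor:step} would give $r\ge\min\{\deg\Gamma,(m-1)(g+1)+1\}$, contrary to the hypothesis.
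\end{proof}

\section{Castelnuovo}\label{sec:castelnuovo}

\subsection{The curve through $\Gamma$}

\begin{prop}\label{prop:Gamma0}
The subscheme $\Gamma_0$ of Proposition \ref{prop:cubic} lies on an Abel-Jacobi curve.
\end{prop}

\begin{proof}
Keep the notation of Proposition \ref{prop:curve}. Choose $S\subset I$ of degree two, with ideal $\mathfrak a\subset R$, so that $\mathfrak aJ\cong k(y)$ for a point $y$. By \eqref{eq:big} with $i=2$, the variety $V=u(X_{\mathfrak a})\subseteq T(S)$ has dimension $g-2$.

Let $\alpha\in F$ and $\beta\in X_{\mathfrak a}$ be general. Then $\alpha\beta$ is a nonzero element of $\wh{\mathfrak aJ}$, because $\dim X(\Ann J)\le g-3$. As $\lambda$ does not vanish on $\mathfrak aJ$, equation \eqref{eq:XX} says that $\theta(c-z)$ vanishes at $y$. Therefore $u(F)+V-c-y\subseteq\Theta$. By Lemma \ref{lem:AJ}(1), $V=T(C_1)$ for the Abel-Jacobi curve $C_1=u(F)-c-y$. By Lemma \ref{lem:AJ}(2), $S\subset C_1$. So by Lemma \ref{lem:AJ}(3), every component of $T(S)$ is the theta-dual of an Abel-Jacobi curve.

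Suppose that $T(\Gamma_0)$ contains none of these components. Away from $T(\Gamma_0)$, the map $u$ is an isomorphism and identifies $X(\mathfrak a)$ with $T(S)$. By Lemma \ref{lem:strata}, the cycle of $T(S)$ is then $V$, with multiplicity one. This is impossible, since the classes are $\Theta^2$ and $\Theta^2/2$. So $T(C)\subseteq T(\Gamma_0)$ for some Abel-Jacobi curve $C$, and $\Gamma_0\subset C$ by Lemma \ref{lem:AJ}(2).
\end{proof}

\begin{prop}\label{prop:primitive}
If there is a primitive pair $(\A,\Q)$ of growth $g$ on $N=\O_\Gamma$, then $\Gamma$ lies on an Abel-Jacobi curve.
\end{prop}

\begin{proof}
We first show that, for every submodule $N'$, the maps from $\A$ and $\Q$ to $\wh{N/N'}$ have maximal rank generically. By primitivity, $\A$ injects if the pair on $N'$ is trivial, and $\Q$ surjects if the pair on $N/N'$ is trivial. This settles the case where both are trivial. If the pair on $N'$ is nontrivial, then by Corollary \ref{cor:growth} the pair on $N/N'$ is trivial of growth zero, so both sheaves surject. If the pair on $N/N'$ is nontrivial, then likewise both inject.

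By Corollary \ref{cor:growth} and Propositions \ref{prop:cubic} and \ref{prop:Gamma0}, some $\Gamma_0\subseteq\Gamma$ of degree $g+2$ lies on an Abel-Jacobi curve $C$. By Lemma \ref{lem:AJ}(2), it suffices to prove that $\theta(v)=0$ on $\Gamma$ for each $v\in T(C)$. Suppose this fails for some $v$. Multiplication by $\theta(v)$ factors as
\[
N\to N/N_1\cong N_2\otimes\P_v\subseteq N\otimes\P_v .
\]
Put $n=\deg\Gamma$, $l=\ell(N_2)$ and $a=\rk\A$. Then $1\le l\le n-g-2$, since $\Gamma_0\subset\Theta_v$. By primitivity, $a\ge1$ and $a+g<n$.

By continuity, $\theta(v)\A_u\subseteq\Q_{u+v}$ for this $v$ and general $u$. So the rank of the image of $\A$ in $\wh{N/N_1}$ is at most the rank of $\Q\cap\wh{N_2}$. By the first paragraph this reads
\[
\min\{a,l\}\le\max\{0,\ a+g+l-n\}.
\]
But the right hand side is smaller than both $a$ and $l$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm}]
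Let $J\subseteq\O_\Gamma$ be the largest ideal with $\wh J\subseteq\Q_{m\Theta}$. It defines a subscheme $\Gamma'$, nonempty because $r<\deg\Gamma$. For $\Gamma'\subseteq\Gamma''\subseteq\Gamma$ we have
\begin{equation}\label{eq:residual}
r_{\Gamma''}(m\Theta)=r_{\Gamma'}(m\Theta)+\deg\Gamma''-\deg\Gamma'.
\end{equation}
On $\Gamma'$, the sheaf $\Q_{m\Theta}$ contains the transform of no nonzero ideal. Multiplying by general $\theta(v)$, we see that the same holds for $\Q_{j\Theta}$ with $j\le m$. So the pairs $(\Q_{j\Theta},\Q_{(j+1)\Theta})$ on $\O_{\Gamma'}$ are primitive for $1\le j<m$. Their growths are at least $g$, and add up to $r_{\Gamma'}(m\Theta)-1<(m-1)(g+1)$. Hence one of them equals $g$, and $\Gamma'$ lies on an Abel-Jacobi curve $C$ by Proposition \ref{prop:primitive}.

Corollary \ref{cor:growth} and Riemann--Roch now give
\[
(m-1)g+1\le r_{\Gamma'}(m\Theta)\le r_{\Gamma\cap C}(m\Theta)\le(m-1)g+1 .
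\]
By \eqref{eq:residual}, $\Gamma'=\Gamma\cap C$ and $\deg\Gamma-\deg\Gamma'=e$.
\end{proof}

\subsection{Large multiples of $\Theta$}

Here the curve comes from maximal growth of a Hilbert function, as in Bigatti--Geramita--Migliore \cite{BGM}. To identify it we follow Debarre \cite{DeC}. Let $A$ be simple, let $C\subset A$ be an integral curve, and let $f\colon J(\widetilde C)\to A$ be the map from the Jacobian of its normalization. Then $\sigma_C=f\hat f$ is a symmetric endomorphism of $A$ with trace $2\,\Theta\cdot C$. It is a totally positive algebraic integer whose conjugates have mean $\Theta\cdot C/g$; in particular $\Theta\cdot C\ge g$. By Siegel's theorem \cite{Si}, a totally positive algebraic integer whose conjugates have mean at most $\frac32$ is $1$ or $\frac12(3\pm\sqrt5)$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Define $\Gamma'$ as in the previous proof. It suffices to show that $\Gamma'$ lies on an Abel-Jacobi curve, since the last paragraph of that proof then applies.

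Embed $A$ in projective space by $|3\Theta|$, and let $\Delta_j$ be the first difference of the Hilbert function of $\Gamma'$. Put $n=\lfloor(m-1)/3\rfloor$. Multiplying forms of degree $n$ by equations of general $\Theta$-translates gives
\[
\Delta_0+\dots+\Delta_n\le r_{\Gamma'}(m\Theta)<\min\{\deg\Gamma',\tfrac32gm\}.
\]
In particular $\Delta_j>0$ for $j\le n$. Put $b=\frac92g+1$, and fix $j_0\ge b$ such that $A$ is cut out by forms of degree at most $j_0$. For large $m$, some $j$ with $j_0\le j\le n-b-1$ has $\Delta_j<b$. By Macaulay's theorem, $\Delta$ is nonincreasing from there on. So after increasing $j$ we have $0<\Delta_j=\Delta_{j+1}<b$ and $j_0\le j\le n$.

Let $\mathfrak b$ be the ideal generated by the forms of degree at most $j$ vanishing on $\Gamma'$, and let $t$ be a general linear form. By Gotzmann's theorems \cite{Go}, the reduction of $\mathfrak b$ modulo $t$ is $j$-regular, and its quotient has Hilbert polynomial $\Delta_j$. Its syzygies are thus generated in degrees at most $j+1$. These lift to $\mathfrak b$, because $t$ is a nonzerodivisor modulo the ideal of $\Gamma'$. So $t$ is a nonzerodivisor modulo $\mathfrak b$, and $\mathfrak b$ is $j$-regular. It defines a one-dimensional scheme $Z$ of degree $\Delta_j$ with $\Gamma'\subset Z\subset A$.

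Let $C$ be obtained from $Z$ by removing its isolated and embedded points. As $H^1(\I_Z(j))=0$ on projective space, the forms of degree $j$ vanishing on $C$ surject onto $\I_C/\I_Z$, and hence onto the ideal of $\Gamma'\cap C$ in $\O_{\Gamma'}$. Since $3j<m$, the transform of this ideal lies in $\Q_{m\Theta}$. So the ideal is zero, and $\Gamma'\subset C$.

From $3\,\Theta\cdot C<b$ we get $\Theta\cdot C\le\frac32g<2g$, so $C$ is integral. If $\sigma_C=1$, then $C$ is an Abel-Jacobi curve by the Matsusaka--Ran criterion. Otherwise, by Siegel's theorem, $\Theta\cdot C=\frac32g$ and $\epsilon=\sigma_C-1$ is a symmetric automorphism with $\epsilon^2=\sigma_C$. Then $\epsilon^{-1}(C)$ is an Abel-Jacobi curve, so $C$ is smooth of genus $g$ and $\Pic^0(A)\cong\Pic^0(C)$. Such curves form a bounded family, so for large $m$ every $m\Theta$-translate cuts out a complete linear system on $C$. A fixed divisor imposes the maximal number of conditions on a general line bundle of given degree. Hence
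\[
r_{\Gamma'}(m\Theta)=\min\{\deg\Gamma',\ \tfrac32gm-g+1\},
\]
contrary to the hypothesis.
\end{proof}

\begin{ex}\label{ex:golden}
Let $A=J(C)$ be simple, with a symmetric endomorphism $\epsilon$ satisfying $\epsilon^2=\epsilon+1$. A very general point of the Humbert surface of discriminant $5$ is an example. The curve $\epsilon(C)$ has genus $g$ and degree $\frac32g$, so any finite $\Gamma\subset\epsilon(C)$ imposes at most $\frac32gm-g+1$ conditions on $m\Theta$-translates. By Lemma \ref{lem:AJ}(2), it meets each Abel-Jacobi curve in degree at most $\frac32g$. So the Castelnuovo statement fails once $\deg\Gamma$ is large, and the bound of Theorem \ref{thm:large} is optimal for $A$.
\end{ex}

\end{document}
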